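\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\par\nopagebreak}

\title{VCG Redistribution with Many Alternatives:\\ A Threshold at $\log^2 n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study efficient, strategy-proof, non-deficit mechanisms by which
$n$ agents choose one of $k$ public alternatives. Such mechanisms
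collect money that cannot all be returned. For one binary project the
wasted fraction of welfare can be made to vanish in the worst case as
$n$ grows. For general public decisions this question was open, and we
show that the answer depends on $k$. Suppose that valuations are
integers from $0$ to $B$, where $B$ tends to infinity slowly. If
$k\le(\log n)^{2-\delta}$, a deterministic and anonymous mechanism
wastes a vanishing fraction of the welfare at every profile. If
$k\ge(\log n)^{2+\delta}$, every mechanism, even a randomised one,
wastes a fraction $\Omega(\delta^2)$ at some profile. The impossibility
also holds for real valuations in $[0,1]$. For these we obtain vanishing
waste per agent when $k\le(\log n)^{1-\delta}$. Both sides of the
threshold come from the fact that the conjunction of $k$ bits has
approximate degree of order $\sqrt k$.
\end{abstract}

\section{Introduction}

In the basic model of public decision making, a group selects one
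alternative from a finite list and may use money to do so. The
Vickrey--Clarke--Groves (VCG) mechanisms~\cite{clarke,groves} select the
best alternative and make truthful reporting a dominant strategy. Green
and Laffont~\cite{gl} showed that they cannot also balance the budget.
If deficits are forbidden, some money must therefore be thrown away,
and Clarke's pivotal mechanism can throw away the entire value of the
decision. Redistribution mechanisms try to make this loss small.
Worst-case guarantees are known for several auction domains and for a
single binary project. They have been missing for the general model, in
which each agent values each alternative separately; see the account
in~\cite{ns}. We determine, for valuations on an integer scale, how many
alternatives a large group can choose among with negligible loss. The
answer is $(\log n)^{2+o(1)}$.

\subsection{Problem description}

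\begin{definition}[Public decision problem]
There are $n\ge3$ agents and $k\ge2$ alternatives. The type of agent
$i$ is a vector $v_i=(v_i(1),\ldots,v_i(k))$. In the \emph{$B$-score
domain} its entries lie in $\{0,1,\ldots,B\}$, and in the \emph{real
domain} they lie in $[0,1]$. If alternative $a$ is chosen and she pays
$p_i$, her utility is $v_i(a)-p_i$.
\end{definition}

Write $S=\sum_iv_i$ and $S_{-i}=S-v_i$, and put $W(x)=\max_ax(a)$. The
first-best welfare is $W(S)$. A mechanism maps each reported profile $v$
to an alternative $a(v)$ and payments $p_i(v)$. It is \emph{efficient}
if $a(v)$ always maximises $S$, and \emph{strategy-proof} if truthful
reporting is a dominant strategy. Its \emph{waste} is
$L(v)=\sum_ip_i(v)$, and it is \emph{non-deficit} if $L\ge0$ everywhere.
We call a mechanism with these three properties \emph{feasible}. As is
usual for public projects~\cite{naro,guo26}, individual rationality is
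not required.

\begin{definition}[Worst-case efficiency ratio~\cite{moulin}]
The ratio $\alpha$ of a feasible mechanism is the largest number such
that $W(S)-L(v)\ge\alpha W(S)$ at every profile.
\end{definition}

Our mechanisms are Groves mechanisms. They choose the smallest maximiser
of $S$ and charge $p_i=h(v_{-i})-S_{-i}(a(v))$ for a symmetric function
$h$. Every such mechanism is efficient, anonymous and strategy-proof,
and
\begin{equation}\label{eq:waste}
 L(v)=\sum_ih(v_{-i})-(n-1)W(S).
\end{equation}
Call a function of several reports \emph{leave-one-out} if it is a sum
of functions each of which ignores at least one report.
By~\eqref{eq:waste}, designing $h$ means approximating $(n-1)W(S)$ by a
leave-one-out function.

\subsection{Main result}

All logarithms are natural, and $c>0$ is an absolute constant.

\begin{theorem}[The threshold]\label{thm:score}
Fix $0<\delta<1$. There is an integer $B_\delta=O(\delta^{-4})$ such that
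the following hold on the $B$-score domain for all sufficiently
large $n$.
\begin{enumerate}
\item[(a)] If $k\le(\log n)^{2-\delta}$ and $B\le(\log n)^{\delta/8}$,
there is a deterministic, anonymous, feasible mechanism with
$\alpha\ge1-\exp(-(\log n)^{\delta/5})$.
\item[(b)] If $k\ge(\log n)^{2+\delta}$ and $B\ge B_\delta$, every
feasible mechanism has $\alpha\le1-c\delta^2$.
\end{enumerate}
\end{theorem}

Both parts apply, for every $\delta$, whenever $B\to\infty$ and
$B=(\log n)^{o(1)}$. The exponent $2$ is then exact. Part (b) covers all
feasible mechanisms, whether or not they are anonymous or of Groves
form. With unlimited precision we locate the exponent between $1$
and $2$.

\begin{theorem}[Real valuations]\label{thm:real}
Fix $0<\delta<1$. The following hold on the real domain for all
sufficiently large $n$.
\begin{enumerate}
\item[(a)] If $k\le(\log n)^{1-\delta}$, there is a deterministic,
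anonymous, feasible mechanism with
$L(v)/n=O_\delta((\log n)^{-\delta/4})$ at every profile.
\item[(b)] If $k\ge(\log n)^{2+\delta}$, every feasible mechanism has
$L(v)/n\ge c\delta^2$ at some profile, and hence $\alpha\le1-c\delta^2$.
\end{enumerate}
\end{theorem}

\section{Related Research}

\paragraph{Budget balance in public decisions.}
On convex domains the efficient strategy-proof mechanisms are exactly
the Groves mechanisms~\cite{holm}. For randomly drawn valuations, the
pivotal mechanism is known to waste little in large
populations~\cite{gkl,rob,mitsui}. Those results do not control the
worst case. Guo, Markakis, Apt and Conitzer~\cite{gmac} study which
non-deficit Groves mechanisms are undominated. Nath and
Sandholm~\cite{ns} give worst-case bounds in the general model, mainly
for mechanisms that balance the budget by giving up efficiency.

\paragraph{Worst-case redistribution.}
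Rebates that preserve incentives go back to Bailey~\cite{bailey} and
Cavallo~\cite{cavallo}. Optimal worst-case rebates are known for
identical objects~\cite{gc,moulin}, and good ones for auctions with
gross substitutes~\cite{guo11}. Naroditskiy et al.~\cite{naro} posed the
problem for one binary public project. Guo proved that its ratio tends
to $1$, first for types of bounded precision~\cite{guo19} and recently
for real types, with loss $O(1/\log\log n)$~\cite{guo26}. We use two
techniques from~\cite{guo26}. One is to work frequency by frequency and
to control the small values of the empirical characteristic function by
a Jensen-type inequality. The other is to remove a possible deficit by a
surcharge computed from the other reports, as also in~\cite{guo24}.

\paragraph{Polynomial approximation.}
Nisan and Szegedy~\cite{nisan} showed that the conjunction of $k$ bits
has approximate degree $\Theta(\sqrt k)$. We use both halves of their
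argument, Chebyshev polynomials and Markov's inequality. Our lower bound
is a dual certificate of the kind studied as bounded
indistinguishability in~\cite{bivw}. It uses moment matching for Poisson
mixtures, as in~\cite{wy}. The loss in the exponent caused by truncating
counts resembles that in~\cite{bkt}.

\paragraph{Contribution.}
To our knowledge, these are the first efficient strategy-proof
mechanisms with vanishing worst-case waste for general valuations over
more than two alternatives. We also know of no earlier result showing
that polylogarithmically many alternatives force a constant fraction of
the welfare to be wasted.

\section{The Idea}

\paragraph{Dividing out a missing report.}
The character $e^{\ii u\cdot S}$ is a product with one factor per agent.
Omitting a random agent multiplies it, on average, by
$\overline{\psi(u)}$, where $\psi$ is the empirical characteristic
function of the reports. Every agent knows $\psi$ to within $1/n$, so she
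can divide this factor out, provided $|\psi(u)|$ exceeds a small negative
power of $n$.

\paragraph{Few alternatives at a time.}
A frequency that involves $d$ alternatives may well have
$|\psi(u)|=e^{-\Theta(d)}$. We can therefore afford about $\log n$
alternatives per frequency. A Clarke tax is a signed sum of conjunctions
of $k-1$ comparisons between alternatives. Each conjunction is close to
a polynomial of degree about $\sqrt k$ in those comparisons, so the
construction works until $\sqrt k$ reaches $\log n$.

\paragraph{Why this is the limit.}
Let the totals carry a weak signal of strength $\theta$ that decides
whether any alternative exceeds a given level. Let each report carry
noise of the same form and of random strength $t$. An agent who looks at
the others' reports learns essentially only $\theta+t$. Markov's
inequality supplies two distributions of $\theta$ that give different
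answers but share about $\sqrt k$ moments. The noise makes them
indistinguishable up to an error of about $e^{-\sqrt k}$. Once this is
much smaller than $1/n$, we can correct the error to zero.

\section{Constructing the Estimate}\label{sec:estimate}

Here and in Section~\ref{sec:mechanism} the reports are $B$-scores,
unless stated otherwise. The real domain will be handled by rounding.
The imaginary unit is $\ii$.

\subsection{One frequency}

\begin{lemma}[Dividing out]\label{lem:char}
There is a leave-one-out function $R$ of unit complex numbers
$z_1,\ldots,z_N$ such that, with $\psi=\frac1N\sum_jz_j$,
\[
 \Bigl|R-\prod_jz_j\Bigr|\le2N^{-\gamma/4}|\psi|^{-\gamma}
 \qquad\text{for all }0<\gamma\le2.
\]
\end{lemma}

\begin{proof}
Put $\tau=N^{-1/4}$ and $\phi(\zeta)=\zeta/(|\zeta|^2+\tau^2)$, and define
\[
 R=\frac1N\sum_i\phi\Bigl(\frac1N\sum_{j\ne i}z_j\Bigr)\prod_{j\ne i}z_j .
\]
The $i$th term ignores $z_i$. The radial and tangential derivatives of
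$\phi$ have modulus at most $\tau^{-2}$, so $\phi$ is
$\tau^{-2}$-Lipschitz. Hence
$R/\prod_jz_j=\frac1N\sum_i\bar z_i\,\phi(\psi-z_i/N)$ is within
$\tau^{-2}/N=\tau^2$ of $\bar\psi\phi(\psi)$. It follows that
\[
 \Bigl|R-\prod_jz_j\Bigr|\le\tau^2+\frac{\tau^2}{|\psi|^2+\tau^2}.
\]
Since $\tau\le1$ and $|\psi|\le1$, each of the two terms is at most
$(\tau/|\psi|)^\gamma$.
\end{proof}

\subsection{Small values of the characteristic function}

Fix an integer $\sigma\ge1$ and a bandwidth $U$ with $1/B\le U\le\pi$.
Let $\gamma$ be either of the numbers
\begin{equation}\label{eq:gamma}
 \frac1{4B}\qquad\text{or}\qquad\frac1{12\sigma UB}.
\end{equation}
The next lemma is a minimum modulus estimate of classical type.

\begin{lemma}[Negative moments]\label{lem:moment}
Let $1\le d\le\sigma$, and let $\psi$ be the characteristic function of
a random vector in $\{-B,\ldots,B\}^d$. Let $u$ be uniform on a box
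$\prod_b[-U_b,U_b]$ with $0<U_b\le U$. Then
$\E|\psi(u)|^{-\gamma}\le8^d$.
\end{lemma}

\begin{proof}
\step{Case 1: $\gamma=1/(4B)$.}
Let $u_b$ be uniform on $[-U_b,U_b]$ and let $\zeta\in\mathbb C$. The
points of the unit circle within distance $tU_b$ of $\zeta$ lie in an
arc of length $2\pi tU_b$. So
$\Pr(|e^{\ii u_b}-\zeta|\le tU_b)\le\pi t$. Together with
$|1-\zeta|\le|e^{\ii u_b}-\zeta|+U_b$, this gives
\[
 \E\left|\frac{1-\zeta}{e^{\ii u_b}-\zeta}\right|^{1/2}
 \le1+\int_0^\infty\min\{1,\pi/s^2\}\dd s=1+2\sqrt\pi<5 .
\]
Factor a polynomial $q$ of degree at most $2B$ into linear factors and
apply H\"older's inequality. This yields
$\E|q(e^{\ii u_b})|^{-\gamma}\le5|q(1)|^{-\gamma}$. When the other
coordinates are fixed, $|\psi|$ has the form $|q(e^{\ii u_b})|$. We may
thus set the coordinates to zero one at a time, each at the cost of a
factor $5$, and end at $\psi(0)=1$.

\step{Case 2: $\gamma=1/(12\Theta)$, where $\Theta=\sigma UB$.}
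Write $u=su'$, with $u'$ on the boundary of the box. Then $s\in[0,1]$ is
independent of $u'$ and has density at most $d$. The entire function
$f(z)=\psi(zu')$ satisfies $f(0)=1$ and $|f(z)|\le e^{\Theta|z|}$. By
Jensen's formula on $|z|=4$, it has at most $4\Theta/\log2\le6\Theta$
zeros $\zeta$ in $|z|\le2$. Write $f=f_1\prod_\zeta(1-z/\zeta)$.

On $|z|=4$ each linear factor has modulus at least $1$, so
$|f_1|\le e^{4\Theta}$ on that disc. Thus $4\Theta-\log|f_1|$ is
nonnegative and harmonic in $|z|<2$, and it equals $4\Theta$ at $0$.
Harnack's inequality gives $|f_1|\ge e^{-8\Theta}$ on $[0,1]$. Also
$|\zeta|\le2$ implies $\int_0^1|1-s/\zeta|^{-1/2}\dd s\le4$. By
H\"older's inequality,
$\int_0^1|f(s)|^{-\gamma}\dd s\le4e^{2/3}<8$. Hence
$\E|\psi(u)|^{-\gamma}\le8d\le8^d$.
\end{proof}

\subsection{Conjunctions of comparisons}

For an alternative $a$ and integers $c_b\in[-B,B+1]$, $b\ne a$, define
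\[
 O_{a,c}(x)=\prod_{b\ne a}\one[x(a)-x(b)\ge c_b],\qquad x\in\Z^k .
\]
We allow the totals to be smoothed by an offset $\xi\in\Z^k$. Its
coordinates are independent and identically distributed, and their
characteristic function vanishes for $U<|u|\le\pi$. The choice $\xi=0$,
$U=\pi$ is allowed, and it is the one used for
Theorem~\ref{thm:score}. Put
\begin{equation}\label{eq:eps}
 \begin{gathered}
 \rho=\E\max_a|\xi(a)|,\qquad \Lambda=1+\log(4nB),\\
 \varepsilon=\frac{\rho}{nB}+2e^{-\sigma/\sqrt k}
   +2(16k\Lambda)^\sigma(n-1)^{-\gamma/4}.
 \end{gathered}
\end{equation}

\begin{lemma}[Estimating a conjunction]\label{lem:orthant}
For each $a$ and $c$ there is a real leave-one-out function $f_{a,c}$ of
$N=n-1$ reports such that, with $Y$ denoting their total,
\[
 |f_{a,c}-\E\,O_{a,c}(Y+\xi)|\le\varepsilon
 \qquad\text{at every profile.}
\]
\end{lemma}

\begin{proof}
\step{Step 1: a Fourier representation.}
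Put $y_b=Y(a)-Y(b)$. Replace the $b$th comparison by the condition
\[
 0\le y_b+\xi(a)-\xi(b)-c_b<4nB .
\]
The upper inequality is automatic if $\max_b|\xi(b)|\le nB$. The
expectation therefore changes by at most $\rho/(nB)$.

Now condition on $\xi(a)$, over which we average at the end. The
modified conditions become independent. Call their probabilities
$x_b\in[0,1]$. Fourier inversion on $\Z$ gives
\[
 x_b=\int_{-U}^Ue^{\ii uy_b}m_b(u)\dd u,\qquad
 |m_b(u)|\le\frac1{2\pi}\min\Bigl\{4nB,\frac\pi{|u|}\Bigr\},
\]
where $m_b$ does not depend on the reports. On $[-U,U]$ this majorant is
even, nonincreasing in $|u|$, and has integral at most $\Lambda$. It is
therefore a mixture, of total weight at most $\Lambda$, of uniform
densities on intervals $[-U_b,U_b]$ with $U_b\le U$.

\step{Step 2: one monomial.}
Let $A$ be a set of at most $\sigma$ alternatives other than $a$. Then
\[
 \prod_{b\in A}x_b=\int\prod_{j=1}^Nz_j(u)\prod_{b\in A}m_b(u_b)\dd u,
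 \qquad
 z_j(u)=\exp\Bigl(\ii\sum_{b\in A}u_b(v_j(a)-v_j(b))\Bigr).
\]
Replace $\prod_jz_j(u)$ by the function $R$ of Lemma~\ref{lem:char}. The
result is leave-one-out. The mean of the $z_j(u)$ is a characteristic
function to which Lemma~\ref{lem:moment} applies. By Step 1, the error
is at most $2N^{-\gamma/4}(8\Lambda)^\sigma$. The empty monomial is
constant and needs no approximation.

\step{Step 3: lowering the degree.}
Let $T_\sigma$ be the Chebyshev polynomial. Let $Q$ be the multilinear
polynomial that agrees on $\{0,1\}^{k-1}$ with
\[
 T_\sigma\Bigl(\frac{1+\sum_bx_b}{k-1}\Bigr)\Big/
 T_\sigma\Bigl(\frac k{k-1}\Bigr).
\]
It has degree at most $\sigma$. For $0\le t\le1$ we have
$T_\sigma(1+t)\ge\frac12(1+\sqrt t+t)^\sigma\ge\frac12e^{\sigma\sqrt t}$.
Hence $|Q-\prod_bx_b|\le2e^{-\sigma/\sqrt k}$ on the Boolean cube, and by
multilinearity on all of $[0,1]^{k-1}$.

Since $|Q|\le1$ on the Boolean cube, each coefficient of $Q$ is at most
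$2^\sigma$ in absolute value. There are at most $k^\sigma$ coefficients.
Apply Step 2 to every monomial, take real parts, and average over
$\xi(a)$. The three errors add up to~\eqref{eq:eps}.
\end{proof}

\section{The Mechanism and Its Guarantee}\label{sec:mechanism}

\begin{theorem}[Waste bound]\label{thm:mech}
For any parameters as in Section~\ref{sec:estimate}, there is a
deterministic, anonymous Groves mechanism on the $B$-score domain with
\[
 0\le L(v)\le2n\rho+4k\varepsilon\,W(S)\qquad\text{at every profile.}
\]
\end{theorem}

\begin{proof}
\step{Step 1: Clarke taxes as sums of conjunctions.}
Fix $\xi$, and let $a^*$ be the smallest maximiser of $S+\xi$. The
corresponding Clarke tax of agent $j$ is
\[
 t_j=W(S_{-j}+\xi)-(S_{-j}+\xi)(a^*).
\]
It is an integer between $0$ and $v_j(a^*)$, because valuations are
nonnegative. Summing over $j$ gives
\begin{equation}\label{eq:clarke}
 \sum_jW(S_{-j}+\xi)-\sum_jt_j=(n-1)W(S+\xi)+\xi(a^*).
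\end{equation}
The right-hand side is within $n\max_a|\xi(a)|$ of $(n-1)W(S)$.

For an alternative $a$ and an integer $1\le s\le v_j(a)$, put
\[
 c_b=v_j(b)-v_j(a)+\one[b<a],\qquad c'_b=\max\{c_b,1-s\}.
\]
Then $O_{a,c}(S_{-j}+\xi)$ is the indicator that $a^*=a$. Similarly,
$O_{a,c'}(S_{-j}+\xi)$ is the indicator that $a^*=a$ and $t_j<s$.
Therefore
\begin{equation}\label{eq:tax}
 t_j=\sum_a\sum_{s=1}^{v_j(a)}(O_{a,c}-O_{a,c'})(S_{-j}+\xi).
\end{equation}

\step{Step 2: the rebates.}
Define $\hat t_j$ by~\eqref{eq:tax}, with each conjunction replaced by
its estimate from Lemma~\ref{lem:orthant}, evaluated at $v_{-j}$. Then
$|\hat t_j-\E t_j|\le2\varepsilon\sum_av_j(a)$. Although $\hat t_j$
depends on $v_j$, it is a sum over $i\ne j$ of terms that ignore $v_i$.
Hence
\[
 F=\sum_j\E\,W(S_{-j}+\xi)-\sum_j\hat t_j
\]
is leave-one-out, and by~\eqref{eq:clarke},
\begin{equation}\label{eq:F}
 |F-(n-1)W(S)|\le n\rho+2\varepsilon\sum_aS(a).
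\end{equation}
Averaging over permutations of the agents preserves~\eqref{eq:F}. We may
thus assume that $F=\sum_ih_0(v_{-i})$ with $h_0$ symmetric.

\step{Step 3: the surcharge.}
Use the Groves term
\[
 h(v_{-i})=h_0(v_{-i})+\rho+\frac{2\varepsilon}{n-1}\sum_aS_{-i}(a).
\]
Summed over the agents, the added terms equal the right-hand side
of~\eqref{eq:F}. By~\eqref{eq:waste}, $L$ lies between $0$ and twice that
quantity. Finally, $\sum_aS(a)\le kW(S)$.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:score}(a)]
Take $\xi=0$, $U=\pi$, $\gamma=1/(4B)$ and
$\sigma=\lceil\sqrt k\,(\log n)^{\delta/4}\rceil$. Then $\rho=0$, and
\[
 \sigma\log(16k\Lambda)=O\bigl((\log n)^{1-\delta/4}\log\log n\bigr),
 \qquad
 \frac\gamma4\log(n-1)\ge\frac{(\log n)^{1-\delta/8}}{32}.
\]
So $\varepsilon\le3\exp(-(\log n)^{\delta/4})$ for large $n$.
Theorem~\ref{thm:mech} gives
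$1-\alpha\le4k\varepsilon\le\exp(-(\log n)^{\delta/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}(a)]
Take $B=n^2$, $U=(\log n)^{\delta/2}/B$ and $q=\lceil4/\delta\rceil$. Let
$\Pr(\xi(a)=x)$ be proportional to $\operatorname{sinc}^{2q}(Ux/(2q))$,
where $\operatorname{sinc}y=\sin(y)/y$. By Poisson summation, the
characteristic function vanishes for $U<|u|\le\pi$. Also
$\E|\xi(a)|^q=O_\delta(U^{-q})$, so
\[
 \rho\le\bigl(k\,\E|\xi(1)|^q\bigr)^{1/q}
 =O_\delta\bigl(B(\log n)^{-\delta/4}\bigr).
\]
Take $\sigma=\lceil\sqrt k\,(\log\log n)^2\rceil$ and the second value
in~\eqref{eq:gamma}. Since $\sigma^2UB\log(16k\Lambda)=o(\log n)$, the
last term of~\eqref{eq:eps} is at most $2e^{-\sigma}$ for large $n$.
Thus $k\varepsilon=O_\delta(1/\log n)$.

Let $h$ and $\tilde L$ be the Groves term and the waste from
Theorem~\ref{thm:mech}. Given real reports, put
$\tilde v_i=\lfloor Bv_i\rfloor$ coordinatewise, with total $\tilde S$.
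Choose the alternative that is efficient for the unrounded reports, and
use the Groves term $(h(\tilde v_{-i})+n)/B$. We have
$0\le W(S)-W(\tilde S)/B\le n/B$. So~\eqref{eq:waste} gives
\[
 0\le L(v)\le\frac{\tilde L(\tilde v)}B+1
 \le\frac{2n\rho}B+4k\varepsilon n+1
 =O_\delta\bigl(n(\log n)^{-\delta/4}\bigr).\qedhere
\]
\end{proof}

\section{The Impossibility}

Throughout this section $n\to\infty$, and implied constants may depend
on $\delta$. Put
\[
 r=\lceil100/\delta\rceil,\quad N=n-1,\quad
 K=\lfloor(\log n)^{2+\delta}\rfloor-1,\quad
 \eta=K^{-3/r},\quad m=\lfloor\eta^2\sqrt K\rfloor .
\]
Since $(2+\delta)(\frac12-\frac{15}r)>1$, we have
\begin{equation}\label{eq:params}
 \eta^{r-1}\le K^{-2},\qquad m\eta^3/\log n\to\infty .
\end{equation}
We first prove a converse to Lemma~\ref{lem:orthant}.

\begin{theorem}[A conjunction that cannot be estimated]\label{thm:hard}
For large $n$ there is an integer $s\in[0,Nr^2]$ with the following
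property. Every real leave-one-out function of
$v_1,\ldots,v_N\in\{0,\ldots,r^2\}^K$ differs from
$\one[W(\sum_iv_i)\le s]$ by at least $1/3$ at some profile.
\end{theorem}

\subsection{Signal and noise}

We work in the convolution algebras $\ell^1(\Z)$ and $\ell^1(\Z^K)$.
Products are convolutions, $1$ is the unit mass at the origin, and
$\|\cdot\|$ is the $\ell^1$ norm. For $f\in\ell^1(\Z)$ write
$\hat f(u)=\sum_xf(x)e^{\ii ux}$. Cauchy--Schwarz and Parseval give
\begin{equation}\label{eq:l1}
 \|f\|\le\sup|\hat f|+2\sup|\hat f'|.
\end{equation}

Let $\lambda_0$ put mass $2^{1-r}\binom rl$ at $1-l$ for each odd
$l\in[0,r]$. Let $\lambda_1$ do the same for each even $l$. Both are
probability measures, and only $\lambda_1$ charges a positive integer.
Their difference $w=\lambda_1-\lambda_0$ has
\begin{equation}\label{eq:w}
 \hat w(u)=2^{1-r}e^{\ii u}(1-e^{-\ii u})^r .
\end{equation}
For complex $t$ define
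\[
 \lambda_t=\lambda_0+tw,\qquad
 e_t=\exp(\eta\lambda_t-\eta),\qquad
 \mu_t=\frac{\sum_{l<r}\eta^l\lambda_t^l/l!}{\sum_{l<r}\eta^l/l!}.
\]
For $t\in[0,1]$, $e_t$ is a compound Poisson law and $\mu_t$ is a
truncation of it, supported on $[-(r-1)^2,r-1]$. For all complex $t$,
\begin{equation}\label{eq:divide}
 \mu_t-\mu_0=wb_t\qquad\text{with}\quad\|b_t\|=O((1+|t|)^r).
\end{equation}

Let $\beta$ be uniform on $\{0,1\}$, so that
$|\hat\beta(u)|\le e^{-u^2/8}$ on $[-\pi,\pi]$. Fix a smooth function
$\chi_0$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
Define $\chi$ by $\hat\chi(u)=\chi_0(u/\eta)$ on $[-\pi,\pi]$. The
\emph{noise} and the \emph{signal} are
\[
 \kappa_t=\beta\mu_t,\qquad
 \nu_\theta=\mu_0+(1-\chi)(\mu_\theta-\mu_0).
\]
By~\eqref{eq:l1} and~\eqref{eq:w}, $\|\chi w\|=O(\eta^{r-1})$. Hence,
uniformly for complex $|t|\le4$,
\begin{equation}\label{eq:close}
 \|\nu_t-\mu_t\|+\|\mu_t-e_t\|=O(K^{-2}),\qquad
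 \|e_t\|+\|e_t^{-1}\|=O(1).
\end{equation}

\begin{lemma}[Matching moments]\label{lem:dual}
Let $\Phi(\theta)=\mu_\theta(\{x\le0\})^K$. There is a signed measure $g$
on $[0,1]$, of total variation $1$, that annihilates all polynomials of
degree less than $m$ and has $\int\Phi\dd g\ge2/5$.
\end{lemma}

\begin{proof}
We have $\Phi(0)=1$ and $\mu_\theta(1)\ge2^{1-r}e^{-\eta}\eta\theta$. So
$\Phi(\theta_1)=o(1)$ at $\theta_1=1/(K\eta^2)$. Suppose a polynomial $Q$
of degree less than $m$ is within $2/5$ of $\Phi$ on $[0,1]$. Then
$Q(0)-Q(\theta_1)\ge1/5-o(1)$. Markov's inequality states that
$\sup|Q'|\le2m^2\sup|Q|$ on $[0,1]$. It gives
$Q(0)-Q(\theta_1)\le3m^2\theta_1\le3\eta^2=o(1)$, a contradiction. The
Hahn--Banach and Riesz representation theorems now provide $g$.
\end{proof}

Let $A$ be a Banach-space-valued function that is analytic near the disc
$|\theta|\le R$, where $R\ge2$, and has norm at most $M$ on it. Cauchy's
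estimates and the vanishing moments of $g$ give
\begin{equation}\label{eq:cauchy}
 \Bigl\|\int A(\theta)\dd g(\theta)\Bigr\|\le2MR^{-m}.
\end{equation}

Let $\omega(t)=C_m\exp(-m(t-\frac12)^2/10)$, where $C_m=O(\sqrt m)$ is
chosen so that $\int_0^1\omega=1$. On $\Z^K$ define a signed measure and
a probability measure by
\[
 G=\int\nu_\theta^{\otimes K}\dd g(\theta),\qquad
 P=\int_0^1\kappa_t^{\otimes K}\,\omega(t)\dd t .
\]

\begin{lemma}[The noise hides the signal]\label{lem:hide}
For large $n$ and every $j\ge1$, $\|GP^j\|\le n^{-3j}$.
\end{lemma}

\begin{proof}
\step{Step 1: $j\le\eta^{-3}$.}
By~\eqref{eq:close}, $\nu_\theta\kappa_t=\beta e_\theta e_t(1+\Delta)$,
where $\Delta$ is entire in $(\theta,t)$ and $\|\Delta\|=O(K^{-2})$ for
$|\theta|,|t|\le4$. Moreover $e_\theta e_t=e_{(\theta+t)/2}^2$. Thus
\[
 (\nu_\theta\kappa_t)^{\otimes K}=D_{\theta+t}\,A(\theta,t).
\]
Here $D_y=(\beta e_{y/2}^2)^{\otimes K}$ is a probability measure for
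$0\le y\le2$. The factor $A=(1+\Delta)^{\otimes K}$ is entire, and its
norm is at most $2$ for $|\theta|,|t|\le4$. Substituting $y=\theta+t$,
\[
 \|GP\|\le\int_0^2\Bigl\|\int\one[0\le y-\theta\le1]\,
   \omega(y-\theta)A(\theta,y-\theta)\dd g(\theta)\Bigr\|\dd y .
\]
Deleting the indicator changes the inner integral by at most
$2C_me^{-m/40}$. Without the indicator, the integrand is entire in
$\theta$ and has norm at most $2C_me^{2m/5}$ on $|\theta|\le2$.
By~\eqref{eq:cauchy}, its integral has norm at most
$4C_me^{2m/5}2^{-m}$. Hence $\|GP\|\le e^{-m/50}$ for large $n$.

Convolution with $P$ does not increase norms. For $j\le\eta^{-3}$ we
obtain $\|GP^j\|\le e^{-jm\eta^3/50}$, and~\eqref{eq:params} gives the
claim.

\step{Step 2: $j>\eta^{-3}$.}
The function $1-\hat\chi$ vanishes on $[-\eta,\eta]$, so~\eqref{eq:l1}
gives $\|(1-\chi)\beta^j\|=O(je^{-j\eta^2/8})$. Put
$R=\exp(j\eta^2/(20r))$, which is at least $2$ for large $n$.
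By~\eqref{eq:divide}, for $|\theta|\le R$,
\[
 \|\nu_\theta\beta^j\|\le1+O\bigl(R^rje^{-j\eta^2/8}\bigr)
 =1+O\bigl(je^{-3j\eta^2/40}\bigr)\le1+\frac1K .
\]
The last inequality is uniform in $j>\eta^{-3}$, since $1/\eta$ is a
positive power of $K$. Now $P^j$ is the convolution of
$(\beta^j)^{\otimes K}$ with a probability measure. By~\eqref{eq:cauchy}
and~\eqref{eq:params},
\[
 \|GP^j\|\le\Bigl\|\int(\nu_\theta\beta^j)^{\otimes K}\dd g(\theta)\Bigr\|
 \le6\exp\Bigl(-\frac{jm\eta^2}{20r}\Bigr)\le n^{-3j}.\qedhere
\]
\end{proof}

\subsection{From measures to profiles}

Let $Z$ be the largest point mass of $\kappa_0^N$, attained at $y_0$.
Let $\mathbf y\in\Z^K$ have all its coordinates equal to $y_0$.

\begin{lemma}[Flatness]\label{lem:flat}
For large $n$ the following hold.
\begin{enumerate}
\item[(i)] $\max_xP^N(x)\le(1+o(1))Z^K$.
\item[(ii)] $P^N(\mathbf y-x)=(1+o(1))Z^K$, uniformly for
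$\|x\|_\infty\le r^2$.
\item[(iii)] $\max_xP^{N-j}(x)\le2^jZ^K$ for $1\le j\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\kappa_0^N$ has variance $O(N)$, so $1/Z=O(\sqrt N)$ by
Chebyshev's inequality. Let $0\le j\le N/2$ and
$q=\kappa_{t_1}\cdots\kappa_{t_{N-j}}$, with all $t_i\in[0,1]$. For
$t\in[0,1]$ and $|u|\le\pi$ we have
\[
 |\hat\kappa_t(u)|\le e^{-u^2/8},\qquad
 |\hat\kappa_t(u)-\hat\kappa_0(u)|=O(|u|^3),\qquad
 |1-\hat\kappa_0(u)|=O(|u|).
\]
The middle bound follows from~\eqref{eq:w} and~\eqref{eq:divide}.
Telescoping the products in the Fourier inversion formula gives, for all
integers $y$ and $y'$,
\begin{align*}
 |q(y)-\kappa_0^N(y')|
 &=O\Bigl(\int_{-\pi}^{\pi}\bigl(N|u|^3+(j+|y-y'|)|u|\bigr)
   e^{-Nu^2/32}\dd u\Bigr)\\
 &=O\Bigl(\frac{1+j+|y-y'|}N\Bigr).
\end{align*}
Taking $y'=y$ shows that $\max q\le Z(1+O((1+j)/\sqrt N))$. Taking $j=0$
and $y'=y_0$ shows that $q(y)=Z(1+O(1/\sqrt N))$ for $|y-y_0|\le r^2$.

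The measure $P^{N-j}$ is a mixture of measures $q^{\otimes K}$, and
$K=o(\sqrt N)$. This proves (i), (ii), and (iii) for $j\le N/2$. For
$j>N/2$ we have $2^jZ^K\ge1$, because $K\log N=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\step{Step 1: a test function.}
Let $X_1,\ldots,X_N$ be independent with law $P$. Put
\[
 v_i(a)=r-X_i(a),\qquad s=Nr-y_0,\qquad x=\mathbf y-\sum_iX_i .
\]
Since $\kappa_t$ is supported on $[-(r-1)^2,r]$, the reports lie in
$\{0,\ldots,r^2\}^K$ and $0\le s\le Nr^2$. The total for alternative $a$
is $s+x(a)$. The function to be estimated is thus
$O=\one[x(a)\le0\text{ for all }a]$. Define $\Gamma=Z^{-K}G(x)$.

By~\eqref{eq:close}, $G$ is within $O(1/K)$ in norm of
$G'=\int\mu_\theta^{\otimes K}\dd g(\theta)$. The measure $G'$ has norm
at most $1$ and is supported on $\|x\|_\infty\le r^2$.
Lemmas~\ref{lem:dual} and~\ref{lem:flat}(i),(ii) give
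\begin{equation}\label{eq:test}
 \E|\Gamma|\le1+o(1),\qquad
 \E[\Gamma O]=\int\Phi\dd g+o(1)\ge\frac25-o(1).
\end{equation}

\step{Step 2: exact orthogonality.}
Let $\mathsf E_i$ denote averaging over $X_i$. For a set $I$ of $j\ge1$
agents,
\[
 \Bigl(\prod_{i\in I}\mathsf E_i\Bigr)\Gamma
 =Z^{-K}(GP^j)\Bigl(\mathbf y-\sum_{i\notin I}X_i\Bigr).
\]
By Lemmas~\ref{lem:hide} and~\ref{lem:flat}(iii), the expected absolute
value of this function is at most $2^jn^{-3j}$. Put
$\Gamma^\circ=\prod_{i=1}^N(\mathrm{Id}-\mathsf E_i)\Gamma$. Expanding
the product,
\[
 \E|\Gamma^\circ-\Gamma|\le\sum_{j\ge1}N^j2^jn^{-3j}=o(1).
\]
So~\eqref{eq:test} also holds for $\Gamma^\circ$. The $\mathsf E_i$ are
commuting projections, and hence $\mathsf E_i\Gamma^\circ=0$ for every
$i$. Therefore $\E[\Gamma^\circ f]=0$ for every leave-one-out function
$f$, and
\[
 \frac25-o(1)\le\E[\Gamma^\circ(O-f)]\le(1+o(1))\max|O-f| .
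\]
The $o(1)$ terms do not depend on $f$, which proves the theorem.
\end{proof}

\subsection{From profiles to mechanisms}

\begin{proof}[Proof of Theorems~\ref{thm:score}(b) and~\ref{thm:real}(b)]
Put $H=12r^2$ and $B_\delta=Hr^2$. By restricting the domain, and
rescaling in the real case, we may assume that we have a feasible
mechanism on the $B_\delta$-score domain. We consider profiles $Hv$ with
$v_i\in\{0,\ldots,r^2\}^k$.

\step{Step 1: the payments are nearly Groves payments.}
Fix the reports $Hv_{-i}$, and give agent $i$ the type $lv_i$ for
$l=0,\ldots,H$. Let $a_l$ be the chosen alternative, $\mathcal U_l$ her
utility, and $\mathcal W_l$ the first-best welfare. Strategy-proofness
and efficiency, respectively, imply that
$\mathcal U_{l+1}-\mathcal U_l$ and $\mathcal W_{l+1}-\mathcal W_l$ both
lie in $[v_i(a_l),v_i(a_{l+1})]$. The lengths of these intervals sum to
at most $r^2$. With $h_i(v_{-i})=\mathcal W_0-\mathcal U_0$, we get
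$|\mathcal U_H-\mathcal W_H+h_i(v_{-i})|\le r^2$.

The waste is the welfare minus the sum of the utilities. Hence
\begin{equation}\label{eq:near}
 \Bigl|L(Hv)-\sum_ih_i(v_{-i})+NH\,W\Bigl(\sum_iv_i\Bigr)\Bigr|\le nr^2 .
\end{equation}

\step{Step 2: one agent tests the conjunction.}
Let $s$ be as in Theorem~\ref{thm:hard}. Agents $1,\ldots,N$ have
arbitrary values in $\{0,\ldots,r^2\}$ for the first $K$ alternatives.
For alternative $K+1\le k$ they have fixed values in that range, with
sum $s$. Their remaining values are zero.

Complete this to two profiles. In $v^0$ agent $n$ values everything at
$0$. In $v^1$ she values alternative $K+1$ at $1$ and everything else at
$0$. The first-best welfare at $v^1$ exceeds that at $v^0$ by the
indicator $O$ that the first $K$ totals are all at most $s$.

Subtract the two instances of~\eqref{eq:near}. The term $h_n$ cancels,
and we obtain
\[
 \bigl|L(Hv^1)-L(Hv^0)-NH(f-O)\bigr|\le2nr^2,
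\]
where $f$ is a leave-one-out function of the first $N$ reports. By
Theorem~\ref{thm:hard}, there are reports at which
\[
 |L(Hv^1)-L(Hv^0)|\ge\frac{NH}3-2nr^2=(2n-4)r^2\ge nr^2 .
\]
Both wastes are nonnegative, so one of them is at least
$nr^2=nB_\delta/H$. The welfare at that profile is at most $nB_\delta$.
Thus $\alpha\le1-1/H$, and after rescaling to $[0,1]$ the waste is at
least $n/H$. Finally, $1/H\ge c\delta^2$.
\end{proof}

\section{Discussion}

\begin{remark}[Randomisation does not help]
The last proof applies to expected utilities and expected payments, with
$v_i(a_l)$ replaced by its expectation. The impossibility therefore
holds for mechanisms that are efficient with probability one, truthful
in expectation, and non-deficit in expectation.
\end{remark}

\begin{remark}[Where integrality is used]
The two positive results differ mainly in Lemma~\ref{lem:moment}. For
$B$-scores, $\psi$ has at most $2B$ zeros per period in each coordinate,
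however many coordinates are involved. For real reports we only have a
bound on the number of zeros along a ray, and that bound grows with
$\sigma$. The requirement $\sigma\ll\log n$ then becomes
$\sigma^2\ll\log n$, up to lower-order factors. This accounts for the
exponents $2$ and $1$.
\end{remark}

\begin{remark}[Scope]
For a large fixed $B$, Theorem~\ref{thm:score} places the exponent
between $2$ and $2+O(B^{-1/4})$. Theorem~\ref{thm:real}(a) bounds the
waste per agent rather than the ratio, so it does not imply the
two-alternative result of~\cite{guo26}. All our bounds are asymptotic,
and the constants have not been optimised.
\end{remark}

\section{Conclusion}

Whether a large group can make an efficient, strategy-proof decision
with negligible waste depends on the length of its list of alternatives.
For valuations on a slowly growing integer scale, it can do so with
$(\log n)^{2-\delta}$ alternatives and cannot with
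$(\log n)^{2+\delta}$. The same impossibility holds for real valuations.
For those we have only shown that the critical exponent lies between $1$
and $2$, and its value remains open.

\end{document}
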